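\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,booktabs,hyperref}
\renewcommand{\thetable}{\Roman{table}}
\newcommand{\ov}{\overline}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TT}{\mathscr T}
\newcommand{\OO}{\mathscr O}
\newcommand{\MM}{\mathcal M}
\newcommand{\mpl}{m_{\rm Pl}}

\title{\bf A Composite Missing Partner Mechanism\\ for $SU(5)$ GUT Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $R$-symmetry of supersymmetric $SU(5)$ inflation leaves a colour octet and a weak triplet light. Antusch, Hinze, Saad and Steiner restored gauge coupling unification in this setting with missing partners from 40- and 50-plets. We show that the mesons of a confining $Sp(4)$ gauge theory can replace all of these. They make both the Higgs triplets and the octet superheavy, while $U(1)_R$ stays unbroken and protects the light spectrum against operators of any dimension. No representation larger than the adjoint is needed, and the one-loop coefficient of $SU(5)$ falls from 118 to 9. The relics are a weak triplet and two vectorlike quarks, which shift each MSSM $\beta$-function coefficient by 2. We prove that this is the smallest common shift compatible with an unbroken $U(1)_R$, and that weakly coupled models cannot go below 3. The same symmetry forbids dimension five nucleon decay, and renormalisable couplings reproduce the charged fermion masses.
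\end{abstract}

\section{Introduction}

Supersymmetric (SUSY) Grand Unified Theories (GUTs) account for the quantum numbers of the Standard Model (SM) and for the meeting of its gauge couplings. They also predict monopoles, which inflation has to dilute. In $SU(5)$ this happens if the adjoint Higgs field already has a vacuum expectation value (vev) during inflation, as in Shifted and Smooth Hybrid Inflation~\cite{shifted,smooth,KRSZ}, Pseudosmooth Tribrid Inflation~\cite{tribrid} and New Inflation~\cite{new}.

These models owe their flat potentials to a $U(1)_R$ symmetry. The same symmetry keeps the colour octet $\OO$ and the weak triplet $\TT$ of the adjoint at the SUSY scale $m_S$, which destroys gauge coupling unification (GCU). Breaking $U(1)_R$ spontaneously at a high scale introduces a flat direction~\cite{BKS}. If it is unbroken, a no-go theorem for weakly coupled GUTs~\cite{FRV}, recently completed in Ref.~\cite{CLRS}, requires light exotics carrying the weights of the gluons or of the $X$ bosons.

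GCU is recovered if one adds a light pair of weak doublets and two light pairs of charged singlets~\cite{KRSZ}. Antusch, Hinze, Saad and Steiner~\cite{AHSS} obtained these states, and doublet-triplet splitting, without cancellations between parameters. They combined the Double Missing Partner Mechanism~\cite{MPM,DMPM}, which uses two pairs $50+\ov{50}$, with a generalisation that uses two pairs $40+\ov{40}$.

Three difficulties remain in that construction. First, the one-loop coefficient of $SU(5)$ is $b_5=118$, so the theory has a Landau pole immediately above the partner masses. Second, the operators that would undo the splitting are omitted by assumption. For example, the terms $40\,\Phi\,\ov{10}$, $\ov{40}\,\Phi\,10$ and $M_{40}\ov{40}\,40$ imply that $\ov{10}\,\Phi^2\,10$ is allowed by every unbroken symmetry. Holomorphy could exclude it if $M_{40}$ is a vev, but no such charge assignment is given. Third, the octet is light and, in the minimal version, long-lived. Collider searches and standard cosmology then restrict its mass to about 2--2.5~TeV~\cite{AHSS}.

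In this work we remove all three difficulties by making the missing partners composite. We add an $Sp(4)$ hypercolour group whose quarks get their masses from the adjoint and from a singlet. The strong dynamics drives the singlet to the point where the colour-triplet hyperquarks are massless. These confine into mesons that are all weak singlets. Hence the octet and the Higgs triplets find mass partners, and the Higgs doublets do not. The remaining relics preserve GCU, and they saturate a lower bound that no weakly coupled model can reach.

Several ingredients are known. Hypercolour sectors were applied to the missing partner mechanism by Yanagida, and by Hotta, Izawa and Yanagida~\cite{HIY}. Izawa and Yanagida built $R$-symmetric versions: in Ref.~\cite{IY1} colour and hypercharge are not contained in $SU(5)$, and Ref.~\cite{IY2} needs an additional $R$-charged field to make its $X$-like states heavy. Kitano and Okada~\cite{KO} gave a dynamical form of the sliding singlet~\cite{Witten}. The group $SU(5)\times Sp(4)$ with the six flavours used below appears in the work of Kitano and Kribs~\cite{KK}. In these models hyperquarks or their bound states acquire vevs. Here none of them does, and $SU(5)$ is broken by the elementary adjoint of the inflation sector. Our light spectrum was considered as a low-energy extension of the minimal supersymmetric SM (MSSM) by Martin~\cite{Martin}. What is new is a mechanism that produces and protects this spectrum, and the proof that it is minimal.

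Sec.~\ref{sec:inf} fixes the class of inflation models, and Sec.~\ref{sec:bound} derives the bound on the relics. The mechanism and its consequences for GCU are the subject of Sec.~\ref{sec:gcu}. Fermion masses and phenomenology follow in Secs.~\ref{sec:fm} and~\ref{sec:pheno}, and Sec.~\ref{sec:con} concludes.

\section{Inflation in $SU(5)$ GUTs}\label{sec:inf}

We give the superpotential $R$-charge 2. The models of interest have
\begin{equation}
W_{\rm inflation}=S\,F(\Phi)+N^2F_2(\Phi),\qquad R(S)=2,\quad R(N)=1,\quad R(\Phi)=0,
\label{eq:Winf}
\end{equation}
where $\Phi$ is the adjoint and $S$, $N$ are singlets. They fall into three classes, reviewed in Ref.~\cite{AHSS}.

\medskip\noindent\textbf{1. Hybrid Inflation.} The inflaton is $S$, and $F_2=0$. The shifted version follows a critical point of $F$ at $\Phi\neq0$. In the smooth version a $\mathbb Z_m$ symmetry enforces $F\propto\Phi^m-\mathrm{const}$.

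\medskip\noindent\textbf{2. Tribrid Inflation.} The inflaton is a matter field, for which we take the singlet $N$. In the other two classes $N$ can be omitted.

\medskip\noindent\textbf{3. New Inflation.} The function $F$ is that of the smooth hybrid model, but $S=0$ and the inflaton is $\Phi$.

\medskip
In each case $\Phi$ moves along the direction
\begin{equation}
\Phi=\frac{\phi}{5}\,\mathrm{diag}(-2,-2,-2,3,3)
\end{equation}
and settles at a simple zero $\phi=v\neq0$ of $F$. With $K=\mathrm{Tr}\,\Phi^\dagger\Phi$, the $X$ bosons have mass $g_5v$. We will show that our new sector leaves the form of Eq.~\eqref{eq:Winf} along this direction intact. Like Ref.~\cite{AHSS}, we assume that K\"ahler and soft terms select this direction and fit the CMB data. We do not perform that fit.

\section{A Lower Bound on the Light Relics}\label{sec:bound}

We first ask how few relics are possible. Consider a theory with the following properties.
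\begin{enumerate}
\item[(i)] The gauge group is $SU(5)\times G'$, and the SM group lies in $SU(5)$ in the usual way. The factor $G'$ may be trivial or strongly coupled.
\item[(ii)] A $U(1)_R$ that commutes with $SU(5)$ and has no $G'$ anomaly is unbroken in the SUSY limit.
\item[(iii)] The massless charged chiral fields are weakly coupled. They comprise three families with $R$-charges uniform within each $10$ and $\ov5$, two Higgs doublets, and a set of relics in a real representation of the SM group.
\item[(iv)] The relics shift the three one-loop coefficients $b_a$ by a common amount $\Delta b$, as required to keep MSSM unification at the same scale.
\end{enumerate}
\emph{Then $\Delta b\geq2$. If the massless spectrum is that of the tree-level mass matrix of the elementary fields, then $\Delta b\geq3$.}

To show this, suppose that $\Delta b\le2$. All states, elementary or composite, have SM charges that occur in $SU(5)$ representations. The only real representations or conjugate pairs that contribute at most 2 to each of $(b_1,b_2,b_3)$ are
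\begin{equation}
\begin{aligned}
D&=(3,1)_{-1/3}:& b^D&=(\tfrac25,0,1),\qquad & U&=(3,1)_{2/3}:& b^U&=(\tfrac85,0,1),\\
L&=(1,2)_{-1/2}:& b^L&=(\tfrac35,1,0), & E&=(1,1)_{-1}:& b^E&=(\tfrac65,0,0),\\
\TT&=(1,3)_0:& b^\TT&=(0,2,0).
\end{aligned}
\label{eq:blocks}
\end{equation}
Here and below, the vector $b$ of a complex representation includes the conjugate. In terms of the multiplicities, condition (iv) reads
\begin{equation}
n_D+n_U=\Delta b,\qquad n_L+2n_\TT=\Delta b,\qquad n_\TT=n_U+n_E .
\label{eq:count}
\end{equation}

Next we use anomaly matching, which is known to force split multiplets in $R$-symmetric GUTs~\cite{anom}. The mixed anomalies are $A_a=C_a+\sum_iT_a(i)(R_i-1)$, where $C_a=(0,2,3)$ and $T_a$ is the Dynkin index. By (i) and (ii) all three equal the $SU(5)$ anomaly, so
\begin{equation}
5A_1-3A_2-2A_3=0 .
\end{equation}
The gauginos contribute $-12$ to this combination. Complete families contribute zero. So does any field with the gauge charges of $D$, $L$ or their conjugates, whatever its $R$-charge. Therefore $n_U$, $n_E$ and $n_\TT$ cannot all vanish, and Eq.~\eqref{eq:count} gives $n_\TT\ge1$. It follows that $\Delta b=2$, with exactly two possible spectra:
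\begin{equation}
\TT+U+D\qquad\text{or}\qquad\TT+E+2D .
\label{eq:two}
\end{equation}

For the second statement we apply the index argument of Refs.~\cite{FRV,CLRS}. Let $I(w)$ be the number of fermions of $R$-charge $+1$ and weight $w$, minus the number of $R$-charge $-1$ and weight $-w$. Massive states cancel in $I$. The elementary fields fill $SU(5)$ representations, so $I$ takes the same value on all roots of $SU(5)$. For both spectra in Eq.~\eqref{eq:two}, however, the gluino gives $I=1$ on a colour root, while $I=0$ on an $X$ root. Neither spectrum can therefore arise at tree level. Since $\Delta b_3$ is an integer, $\Delta b\geq3$.

The spectrum $\OO+\TT+L+2E$ of Refs.~\cite{KRSZ,AHSS} has $\Delta b=3$. Any further reduction needs strong dynamics.

\section{Gauge Coupling Unification without the Light Octet}\label{sec:gcu}

We now construct a model with the first spectrum of Eq.~\eqref{eq:two}. Its only light fields beyond the MSSM are
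\begin{equation}
\TT(1,3)_0,\qquad U(3,1)_{2/3}+U^c,\qquad D(3,1)_{-1/3}+D^c,
\label{eq:relics}
\end{equation}
and they satisfy
\begin{equation}
b^\TT+b^U+b^D=(2,2,2).
\end{equation}
The differences of the inverse gauge couplings thus run at one loop as in the MSSM. What remains is a matching condition between superheavy scales. Table~\ref{tab:bench} shows a solution, derived in Sec.~\ref{sec:thr}.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}\toprule
$m_S$ & $v$ & $M_V$ & $\Lambda_L$ & $g_5(\mpl)$ & $g_H(\mpl)$\\\midrule
$3\times10^3$ & $3.3\times10^{16}$ & $3\times10^{15}$ & $8\times10^{15}$ & $1.5$ & $2.3$\\\bottomrule
\end{tabular}
\caption{Benchmark point, in the approximation of Sec.~\ref{sec:thr}. Masses are in GeV. $M_V$ is the mass of the heavy vectorlike matter, $\Lambda_L$ the confinement scale and $g_H$ the hypercolour coupling.}
\label{tab:bench}
\end{table}

\subsection{The Hypercolour Sector}

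The gauge group is $SU(5)\times Sp(4)$, where $Sp(4)$ has rank two and a four-dimensional fundamental representation. The fields are listed in Table~\ref{tab:fields}. To avoid fifths we quote $r=5R$, so that $W$ has $r=10$. The $\mathbb Z_m$ symmetry is needed only if the inflation model requires it, and none of our selection rules uses it.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccc|cccc}\toprule
 & $S$ & $\Phi$ & $\Xi$ & $P$ & $H$ & $\ov H$ & $\psi$ & $\ov\psi$ & $\chi$ & $\ov\chi$\\\midrule
$SU(5)$ & 1 & 24 & 1 & 1 & 5 & $\ov5$ & 5 & $\ov5$ & 1 & 1\\
$Sp(4)$ & 1&1&1&1&1&1&4&4&4&4\\
$r$ & 10 & 0 & 0 & 30 & 12 & 18 & $-\frac12$ & $\frac{21}2$ & $-\frac{25}2$ & $-\frac{15}2$\\
$\mathbb Z_m$ & 0 & 1 & 1 & $-5$ & 2 & $-6$ & 0 & $-1$ & $-1$ & 6\\\bottomrule
\end{tabular}

\medskip
\begin{tabular}{c|cc|ccccccc}\toprule
 & $10_\alpha$ & $\ov5_i$ & $\ov{10}_A$ & $10_B$ & $\ov{10}_B$ & $5_A$ & $\ov5_A$ & $5_B$ & $\ov5_B$\\\midrule
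$r$ & $-1$ & $-7$ & 11 & $-11$ & 21 & $-13$ & 23 & 7 & 3\\
$\mathbb Z_m$ & $-1$ & 7 & 0 & 2 & $-3$ & $-2$ & 1 & $-5$ & 4\\\bottomrule
\end{tabular}
\caption{Field content. The matter fields in the lower part are $Sp(4)$ singlets, with $\alpha=1,\dots,4$ and $i=1,2,3$.}
\label{tab:fields}
\end{table}

There are twelve $Sp(4)$ fundamentals, so there is no global anomaly. The $Sp(4)$ anomalies of $U(1)_R$ and $\mathbb Z_m$ vanish:\footnote{$SU(5)$ instantons change $r$ by multiples of 70. They generate none of the mass terms or baryon number violating operators excluded below, and we neglect them.}
\begin{equation}
3+\tfrac52(R_\psi+R_{\ov\psi}-2)+\tfrac12(R_\chi+R_{\ov\chi}-2)=3+0-3=0,\qquad 5(0-1)+(-1+6)=0 .
\end{equation}

We allow \emph{every} superpotential operator consistent with the symmetries, with the reduced Planck mass $\mpl$ as cutoff. In particular, $F$ and $F_2$ depend on $\Xi$ as well as on $\Phi$. The mechanism uses the renormalisable terms
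\begin{align}
W_H={}&\ov\psi(\lambda\Phi+\lambda'\Xi)\psi+y\,\ov\psi H\chi+\bar y\,\ov\chi\,\ov H\psi+y_PP\,\ov\chi\chi\nonumber\\
&+\tfrac12h\,\ov{10}_A\psi\psi+\tfrac12\bar h\,10_B\ov\psi\,\ov\psi+k\,\ov5_A\psi\chi+\bar k\,5_B\ov\psi\,\ov\chi ,\label{eq:WH}\\
W_V={}&\ov{10}_A(\rho_\alpha\Phi+\rho'_\alpha\Xi)10_\alpha+\ov{10}_B(\rho\Phi+\rho'\Xi)10_B+\sum_{J=A,B}\ov5_J(\eta_J\Phi+\eta'_J\Xi)5_J ,\label{eq:WV}
\end{align}
with generic coefficients. A bare mass for $\psi$, where allowed, is absorbed in $\Xi$.

The colour-triplet and weak-doublet components of $\psi$ have masses
\begin{equation}
m_3=\lambda'\Xi-\tfrac25\lambda\phi,\qquad m_2=\lambda'\Xi+\tfrac35\lambda\phi .
\end{equation}
Consider the region $|m_3|\ll|m_2|$. We will see that the equations of motion set $m_3=0$. Integrating out the doublets leaves $Sp(4)$ with eight fundamentals: the triplets of $\psi$ and $\ov\psi$, together with $\chi$ and $\ov\chi$. Its scale is
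\begin{equation}
\Lambda_L^5=m_2^2\,\Lambda^3 ,
\label{eq:LL}
\end{equation}
where $\Lambda$ is the holomorphic scale of the theory with twelve fundamentals.

Our non-perturbative input is the following result of Intriligator and Pouliot~\cite{IP}. The $Sp(4)$ theory with eight fundamentals $q_j$ confines without chiral symmetry breaking. Its low-energy fields, also at the origin, are the 28 mesons $\MM_{jl}=q_jq_l=-\MM_{lj}$, with
\begin{equation}
W_{\rm dyn}=-\frac{\mathrm{Pf}\,\MM}{2\Lambda_L^5}.
\label{eq:Pf}
\end{equation}
Writing mesons in square brackets, we find
\begin{equation}
\begin{aligned}
&[\ov\psi\psi]_8\sim(8,1)_0, &&\sigma=\mathrm{Tr}[\ov\psi\psi],\ \ \pi=[\ov\chi\chi]\sim(1,1)_0,\\
&[\psi\psi]\sim(\ov3,1)_{-2/3}, &&[\ov\psi\,\ov\psi]\sim(3,1)_{2/3},\\
&[\psi\chi],\ [\ov\chi\psi]\sim(3,1)_{-1/3},\qquad &&[\ov\psi\,\ov\chi],\ [\ov\psi\chi]\sim(\ov3,1)_{1/3}.
\end{aligned}
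\end{equation}

This two-step description is controlled for $\Lambda_L\ll m_2$, but its holomorphic consequences do not depend on that ratio. Indeed, the rescaling $\chi\to c\chi$ sends $\Lambda^3\to\Lambda^3/c$. Otherwise it changes only the K\"ahler potential and the sizes of the couplings of $\chi$.

\subsection{Composite Missing Partner Mechanism}\label{sec:cmpm}

Our main result is the following.

\medskip
\emph{For generic couplings, and with all allowed higher-dimensional operators included, the model has a branch on which the inflaton superpotential has the form of Eq.~\eqref{eq:Winf}. A simple zero of $F$ on this branch, with $0<|v|\ll\mpl$, is a SUSY vacuum that preserves the SM group and $U(1)_R$. Its massless chiral fields are exactly those of the MSSM and of Eq.~\eqref{eq:relics}.}

\medskip\noindent\textbf{The singlets.} The SM singlets are $\phi$ and $\Xi$ with $r=0$, $S$ and $\sigma$ with $r=10$, $P$ with $r=30$, $\pi$ with $r=-20$, and possibly $N$ with $r=5$. Only even powers of $N$ can appear. A monomial of degree $n$ in $(S,\sigma,N^2)$, degree $p$ in $P$ and degree $l$ in $\pi$ is allowed only if $n+3p-2l=1$. The exact singlet superpotential is therefore
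\begin{equation}
W=SF+N^2F_2+\sigma\,G+\pi\big[y_PP+C(S,\sigma,N^2)\big]+O(\pi^2).
\label{eq:Wsing}
\end{equation}
Here $C$ is a cubic form, which contains the $\sigma^3$ term from Eq.~\eqref{eq:Pf}. All coefficients are holomorphic functions of $\phi$ and $\Xi$, and $G=m_3$ up to Planck-suppressed corrections.

The equation $\partial_PW=0$ is solved by $\pi=0$. For the renormalisable couplings of Eq.~\eqref{eq:WH} this is its only solution. Then $\partial_\sigma W=0$ requires
\begin{equation}
G(\phi,\Xi)=0 .
\label{eq:slide}
\end{equation}
Since $\partial_\Xi G\simeq\lambda'\neq0$, this defines a curve $\Xi(\phi)\simeq2\lambda\phi/5\lambda'$, on which $m_2\simeq\lambda\phi$. The triplet hyperquarks are thus massless by an equation of motion. Higher-dimensional operators only displace the curve.

The equations $\partial_\Xi W=0$ and $\partial_\pi W=0$ now determine
\begin{equation}
\sigma=-\frac{S\,\partial_\Xi F+N^2\partial_\Xi F_2}{\partial_\Xi G},\qquad P=-\frac{C}{y_P}.
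\end{equation}
Substituting back gives, exactly,
\begin{equation}
W_{\rm eff}=S\,F\big(\phi,\Xi(\phi)\big)+N^2F_2\big(\phi,\Xi(\phi)\big).
\end{equation}
This is Eq.~\eqref{eq:Winf}. Because $\Xi(\phi)$ is linear at leading order, the leading powers of $\phi$ that define each inflation model are preserved. The description applies while the masses of the eliminated fields, of order $\Lambda_L$, exceed the Hubble rate. The hypercolour sector does modify the K\"ahler potential of $\phi$, especially for $\lambda\phi\lesssim\Lambda$, and a CMB fit would have to include this.

At a simple zero $\phi=v$ of $F$, all $F$-terms vanish for $S=N=\sigma=P=\pi=0$. The $D$-terms vanish because $\Phi$ is diagonal. Only fields with $r=0$ have vevs, so $U(1)_R$ is unbroken. The mass matrix joining $(S,\sigma)$ to $(\phi,\Xi)$ has determinant $\partial_\Xi G\cdot dF/d\phi\neq0$. The fields $P$ and $\pi$ pair up through $y_P$, and $N$ gets a mass from $F_2$. No singlet is massless.

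\medskip\noindent\textbf{The charged fields.} The $(3,2)_{-5/6}$ component of $\Phi$ and its conjugate are eaten. Any other mass term must join conjugate SM representations whose charges $r$ add up to 10. The mass matrix therefore splits into the blocks of Table~\ref{tab:blocks}, which includes every remaining charged field.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcllll}\toprule
Representation & $(r,10-r)$ & Fields & Partners & Entry & Massless\\\midrule
$(8,1)_0$ & $(0,10)$ & $\OO$ & $[\ov\psi\psi]_8$ & $\lambda$ & \\
$(1,3)_0$ & $(0,10)$ & $\TT$ & none & & $\TT$\\\midrule
$(3,1)_{-1/3}$ & $(12,-2)$ & $H$ & $[\ov\psi\chi]$ & $y$ &\\
 & $(-8,18)$ & $[\ov\chi\psi]$ & $\ov H$ & $\bar y$ &\\
 & $(-13,23)$ & $5_A,\ [\psi\chi]$ & $\ov5_A$ & $k$ & $D$\\
 & $(7,3)$ & $5_B$ & $\ov5_B,\ [\ov\psi\,\ov\chi]$ & $\bar k$ & $D^c$\\
 & $(17,-7)$ & none & $\ov5_i$ & & $3\,d^c$\\\midrule
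$(1,2)_{1/2}$ & $(12,-2)$ & $H$ & none & & $H_u$\\
 & $(-8,18)$ & none & $\ov H$ & & $H_d$\\
 & $(-13,23)$ & $5_A$ & $\ov5_A$ & $W_V$ &\\
 & $(7,3)$ & $5_B$ & $\ov5_B$ & $W_V$ &\\
 & $(17,-7)$ & none & $\ov5_i$ & & $3\,\ell$\\\midrule
$(\ov3,1)_{-2/3}$ & $(-1,11)$ & $10_\alpha,\ [\psi\psi]$ & $\ov{10}_A$ & $h$ & $3\,u^c,\ U^c$\\
 & $(-11,21)$ & $10_B$ & $\ov{10}_B,\ [\ov\psi\,\ov\psi]$ & $\bar h$ & $U$\\\midrule
$(3,2)_{1/6},\ (1,1)_1$ & $(-1,11)$ & $10_\alpha$ & $\ov{10}_A$ & $W_V$ & $3\,q,\ 3\,e^c$\\
 & $(-11,21)$ & $10_B$ & $\ov{10}_B$ & $W_V$ &\\\bottomrule
\end{tabular}
\caption{Blocks of the mass matrix. An $SU(5)$ multiplet stands for its component in the indicated representation or its conjugate. The fifth column gives the origin of a non-zero entry.}
\label{tab:blocks}
\end{table}

Each non-empty block is a single row or column with a non-zero entry, so it has rank one. Further operators can change its entries but cannot raise its rank or connect it to another block. Counting the null vectors gives the last column of the table, which proves the claim.

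\medskip\noindent\textbf{A check.} In the ultraviolet, the $U(1)_R$--$SU(5)^2$ anomaly receives $+5$ from the gauginos, $-5$ from $\Phi$, $+2$ from $H+\ov H$ and $-9$ from the three families. The hyperquarks and the vectorlike pairs contribute zero, so the total is $-7$. The massless spectrum gives
\begin{equation}
A_a=C_a-9+2b_a^L-b_a^\TT+b_a^U-2b_a^D=(-7,-7,-7),
\end{equation}
in agreement. There is no conflict with Refs.~\cite{FRV,CLRS}. Their index counts elementary fermions, whereas the partner of the octet is a bound state.

\subsection{Relic Masses and Nucleon Decay}\label{sec:soft}

We treat SUSY breaking as in Ref.~\cite{AHSS}. An unspecified hidden sector contains suitably charged fields $\Omega$ with $F_\Omega\sim m_S\mpl$, which have no bilinear mixing with the visible singlets. Giudice--Masiero terms~\cite{GM} such as $\Omega^\dagger H\ov H/\mpl$ in the K\"ahler potential then induce
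\begin{equation}
\delta W=\mu H\ov H+m_\alpha10_\alpha\ov{10}_B+5_A(m'\,\ov5_B+m'_i\,\ov5_i)+\tfrac12m_\TT\mathrm{Tr}\,\Phi^2 ,
\label{eq:dW}
\end{equation}
with coefficients of order $m_S$. All these operators have even $r$. We take the $\Omega$ to have even $r$ too, so that $(-1)^r$ survives as matter parity. The Higgs doublets are protected by $U(1)_R$ and all singlets have supersymmetric masses, so the instability of the perturbative sliding singlet does not arise.

Eq.~\eqref{eq:dW} gives masses to all relics. For example, the block $\ov5_A(M5_A+k[\psi\chi])$ has its null vector at $[\psi\chi]=-M5_A/k$. If the meson kinetic term is $|\MM|^2/f^2$, with $f\sim\Lambda_L$, the light field $D$ has wave-function factor $1+|M/kf|^2$. For $M\lesssim k\Lambda_L$ it is largely elementary and its physical mass is of order $m_S$. The same holds for $D^c$, $U$ and $U^c$.

Baryon number violation is also controlled by the symmetry. Cubic operators are excluded by matter parity. Gauge invariance and matter parity leave the following quartic operators among the light fields, where $u^c$ and $d^c$ include $U^c$ and $D^c$:
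\begin{equation}
qqq\ell\ \ (r=-10),\qquad u^cu^cd^ce^c\ \ (r=-10,\,0),\qquad qUD\ell\ \ (r=0),\qquad DDDe^c\ \ (r=-40).
\end{equation}
None has $r=10$. Dimension five nucleon decay is therefore absent in the SUSY limit, both from triplet exchange and from Planck-scale operators. After SUSY breaking its coefficients are of order $m_S$ over the square of a superheavy mass.

Gauge boson exchange gives dimension six operators with coefficient $1/v^2$. At the benchmark point this is the value in a conventional SUSY GUT with $g_5=0.7$ and $M_X=2.3\times10^{16}\GeV$, which is compatible with present limits~\cite{SK}.

\subsection{Threshold Corrections}\label{sec:thr}

Holomorphy lets us follow the SM couplings through confinement without knowing the masses of the hypercolour resonances (see Ref.~\cite{AK} for related matching across Seiberg duality). We normalise the elementary fields canonically at $\mpl$ and neglect Planck-suppressed corrections to the gauge kinetic terms and heavy masses. The holomorphic couplings are related to the physical ones by~\cite{SV}
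\begin{equation}
\tau_a(\mu)=\frac{8\pi^2}{g_a^2(\mu)}+C_a\ln g_a^2(\mu)+\sum_{i\ \rm light}T_a(i)\ln Z_i(\mu),
\label{eq:tau}
\end{equation}
where $\mu$ is now the renormalisation scale and the $Z_i$ are wave-function factors. At $\mpl$,
\begin{equation}
\tau_5=\frac{8\pi^2}{g_5^2}+5\ln g_5^2,\qquad \tau_H=\frac{8\pi^2}{g_H^2}+3\ln g_H^2=3\ln\frac{\mpl}{\Lambda}.
\label{eq:tauUV}
\end{equation}

Let $M_Q$, $M_E$ and $M_L$ be the geometric means of the two masses that $W_V$ gives to the $(3,2)_{1/6}$, $(1,1)_1$ and $(1,2)_{1/2}$ states. Absolute values of all parameters are understood. Between $m_S$ and the heavy thresholds,
\begin{align}
\tau_a(\mu)={}&\tau_5+b_a\ln\frac{\mpl}\mu-2b^X_a\ln\frac{\mpl}v+4b^L_a\ln\frac{\mpl}{m_2}+2b^D_a\ln\frac{\mpl^5}{2\Lambda_L^5}\nonumber\\
&-2b_a^\OO\ln\lambda-b_a^D\ln(y\bar yk\bar k)-b_a^U\ln(h\bar h)+2\sum_{J=Q,E,L}b_a^J\ln\frac{\mpl}{M_J},
\label{eq:master}
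\end{align}
with $b_a=(\frac{43}5,3,-1)$, $b^X=(5,3,2)$, $b^\OO=(0,0,3)$ and $b^Q=(\frac15,3,2)$. The logarithms in the first line come from the light fields, the massive vector multiplets, the doublet hyperquarks and confinement. The last of these is derived in Appendix~\ref{app:conf}. The second line comes from the blocks of Table~\ref{tab:blocks}, where we keep the elementary fields as the light variables. The coefficients of $\ln\mpl$ add up to $(9,9,9)$, as they must, since
\begin{equation}
b_5=-15+\underbrace{5}_{\Phi}+\underbrace{1}_{H,\ov H}+\underbrace{6}_{\rm families}+\underbrace{4}_{\psi,\ov\psi}+\underbrace{8}_{\rm vectorlike}=9 .
\end{equation}

Eliminating $\tau_5$ and using Eq.~\eqref{eq:LL} gives two sum rules:
\begin{align}
3\tau_2-2\tau_3-\tau_1&=\frac{12}5\ln\frac{M_{\rm eff}}\mu, & M_{\rm eff}&=4\lambda^5\,y\bar y\,k\bar k\,(h\bar h)^{3/2}\,\frac{\Lambda^6M_E}{M_Q^4M_L^2},\label{eq:sum1}\\
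5\tau_1-3\tau_2-2\tau_3&=36\ln\frac{M_G}\mu, & M_G^3&=\frac{\lambda}{(h\bar h)^{1/2}}\,\frac{v^2M_Q^2}{M_E}.\label{eq:sum2}
\end{align}
They have the same form as in minimal SUSY $SU(5)$~\cite{HMY}. The colour-triplet mass is replaced by $M_{\rm eff}$, which nucleon decay does not constrain. For given Yukawa couplings and vectorlike masses, the measured gauge couplings fix $\Lambda$ and $v$.

For the benchmark we place all superpartners and relics at 3~TeV. We evolve the couplings at two loops to $\mu_0=10^{15}\GeV$, neglecting Yukawa couplings as in Ref.~\cite{AHSS}, and set $Z_i(\mu_0)=1$. Appendix~\ref{app:rge} gives $\tau_a(\mu_0)=(123.3,\,108.3,\,97.2)$, and hence
\begin{equation}
M_{\rm eff}\simeq2\times10^{16}\GeV,\qquad M_G\simeq1.5\times10^{16}\GeV .
\end{equation}
Take $\lambda=y=\bar y=h=\bar h=k=\bar k=1$ and $M_Q=M_E=M_L\equiv M_V=3\times10^{15}\GeV$, which corresponds to couplings of order 0.1 in $W_V$. The sum rules give $v=3.3\times10^{16}\GeV$ and $\Lambda=3.3\times10^{15}\GeV$. Eqs.~\eqref{eq:master} and~\eqref{eq:tauUV} then give $\tau_5=39.9$ and $\tau_H=19.8$, from which Table~\ref{tab:bench} follows.

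The $\ln Z_i(\mu_0)$ are in reality of order one, so the benchmark is an estimate. It is fairly stable, because $\Lambda$ enters Eq.~\eqref{eq:sum1} with the sixth power. Setting every $\ln Z_i=-1$, for instance, lowers $\tau_a$ by $(8.6,9,8)$. This leaves $v$ unchanged, reduces $\Lambda$ by 15\% and raises $g_5(\mpl)$ to 1.8.

For comparison, the fields of Ref.~\cite{AHSS} give $b_5=4+2\cdot35+2\cdot22=118$, where the last two terms come from the 50- and 40-plets. With their value $g_5(M_{\rm GUT})=1.45$, the one-loop Landau pole lies within a factor $\exp(8\pi^2/118g_5^2)\simeq1.4$ of the partner masses. At our benchmark point all thresholds lie well below $\mpl$. The one-loop pole is near $50\,\mpl$, or near $15\,\mpl$ for $g_5(\mpl)=1.8$.

\section{Fermion Masses}\label{sec:fm}

The charges of Table~\ref{tab:fields} allow
\begin{equation}
W_Y=\tfrac18(Y_{10})_{\alpha\beta}10_\alpha10_\beta H+(Y_5)_{i\alpha}\ov5_i10_\alpha\ov H .
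\end{equation}
The Higgs doublets are elementary, so the top Yukawa coupling is unsuppressed. The neutrino mass operator $(\ov5_iH)(\ov5_jH)$ also has $r=10$. It is allowed, if necessary with powers of $\Xi$ to satisfy $\mathbb Z_m$.

Mixing with vectorlike matter can correct the relation $Y_d=Y_e^T$~\cite{BBT,AHSS}, and here the fields already present suffice. The first term of $W_V$ gives each component of $10_\alpha$ a mass vector that is affine in its hypercharge. The vectors for $q$ and $e^c$ are therefore independent. Let $N_q$ and $N_e$ be the $4\times3$ isometries onto their kernels. Then
\begin{equation}
Y_d=Y_5N_q,\qquad Y_e^T=Y_5N_e .
\end{equation}

Choose a basis with $Y_5^\dagger Y_5=\mathrm{diag}(x_1,\dots,x_4)$ and $0=x_1<x_2<x_3<x_4$. If $n$ is the unit normal to one of the kernels, the corresponding squared Yukawa couplings are the roots $z$ of $\sum_\alpha|n_\alpha|^2/(x_\alpha-z)=0$. Any values with $x_i<z_i<x_{i+1}$ are obtained from
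\begin{equation}
|n_\alpha|^2=\frac{\prod_{i=1}^3(x_\alpha-z_i)}{\prod_{\beta\neq\alpha}(x_\alpha-x_\beta)}>0 ,
\end{equation}
as a partial fraction expansion shows. It is thus enough to choose
\begin{equation}
y_e^2,\,y_d^2<x_2<y_\mu^2,\,y_s^2<x_3<y_\tau^2,\,y_b^2<x_4 ,
\end{equation}
which the observed hierarchies permit. The inequalities are strict, so the solution persists for a moderate mixing $m'_i/m'$ in Eq.~\eqref{eq:dW}.

In the up sector $Y_u=N_u^TY_{10}N_q$, where the rank-three matrix $N_u$ embeds the three lightest $u^c$. Pick a $3\times4$ matrix $\Pi$ such that $A=\Pi N_q$ and $B=\Pi N_u$ are invertible. For any target matrix $Y_*$, the singular value decomposition provides a unitary $V$ for which $\Sigma=VY_*A^{-1}B$ is symmetric. The symmetric choice $Y_{10}=\Pi^T(B^{-1})^T\Sigma B^{-1}\Pi$ then gives $Y_u=VY_*$. Since $V$ only redefines the $u^c$, the up-type masses and the CKM matrix can be reproduced as well.

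\section{Phenomenology of Light Relics}\label{sec:pheno}

\noindent\textbf{1. Colour octet.} The octet has a Dirac mass of order $\lambda\Lambda_L$. The limits on long-lived octets no longer apply, and the 2--2.5~TeV window of Ref.~\cite{AHSS} no longer constrains the SUSY scale.

\medskip\noindent\textbf{2. Vectorlike quarks.} The fields $U$ and $D$ have the matter parity of ordinary quarks and mix with them through Eq.~\eqref{eq:dW}. Their fermions decay to a quark and a $W$, $Z$ or Higgs boson, with a width of order $y_{\rm eff}^2m_S/16\pi$. Here $y_{\rm eff}$ is the induced Yukawa coupling to $q$. The decays are prompt for $y_{\rm eff}\gtrsim10^{-6}$, so they pose no problem for nucleosynthesis. LHC searches for pair production with decays to the third family exclude masses up to about 1.5~TeV~\cite{CMS}.

\medskip\noindent\textbf{3. Weak triplet.} Up to terms suppressed by superheavy scales, $\TT$ has only gauge interactions. This is also the case in Ref.~\cite{AHSS}, and we have nothing to add to the discussion of its collider and cosmological constraints given there.

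\medskip
The two scenarios can thus be told apart at colliders. Ours predicts both an up-type and a down-type singlet quark, and neither an octet nor vectorlike leptons.

\section{Conclusions}\label{sec:con}

A confining $Sp(4)$ sector can supply all the missing partners needed in $R$-symmetric $SU(5)$ inflation. Its dynamics makes the triplet hyperquarks massless without tuning, and their bound states give superheavy masses to the Higgs triplets and to the colour octet. The inflaton superpotential keeps its form. The unbroken $U(1)_R$ fixes the massless spectrum to all orders and forbids dimension five nucleon decay.

Compared with the Generalised Missing Partner Mechanism~\cite{AHSS}, the model has no 40-plets, no 50-plets and no light octet. The coefficient $b_5$ is reduced from 118 to 9, and the contribution of the relics from $\Delta b=3$ to $\Delta b=2$. Under the assumptions of Sec.~\ref{sec:bound}, the latter value is optimal and is unattainable at weak coupling.

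The price is a second gauge group, whose confinement scale must lie near the GUT scale. The spectrum and the sum rules do not depend on the unknown K\"ahler potential of the mesons, but the benchmark values do at the level of order-one factors. An explicit SUSY breaking sector and a fit to the CMB data remain to be worked out.

\appendix

\section{Matching across Confinement}\label{app:conf}

Consider $Sp(4)$ with eight fundamentals, coupled to background gauge fields of its $SU(8)$ flavour group. We set $\mpl=1$ and give the $8$ Dynkin index $\frac12$. In the confined description, the holomorphic flavour coupling receives the meson loops and a local term $\delta$. We determine $\delta$ by adding a common mass, $W=m\sum_{j=1}^4\MM_{2j-1,2j}$, which preserves $Sp(8)$.

Under the anomaly-free $R$-symmetry of this theory, $\MM$ has charge $\frac12$ and $m$ has charge $\frac32$. Since $\delta$ is neutral and regular at the origin, it depends only on $\Lambda_L$. The same symmetry implies that the full threshold of the massive theory is linear in $\ln m$. We may therefore compute it at large and at small $m$ and equate the results.

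At large $m$, the four colours of hyperquarks have total index 2 and give $-2\ln m$. At small $m$ we use Eq.~\eqref{eq:Pf}. The vacuum has $\MM_{2j-1,2j}=s$, with $s^3=2m\Lambda_L^5$. Expanding the Pfaffian shows that the mesons in the 27 of $Sp(8)$, of index 3, have holomorphic mass $s^2/2\Lambda_L^5=m/s$. Hence
\begin{equation}
-2\ln m=\delta-3\ln\frac ms=\delta-2\ln m+\ln(2\Lambda_L^5),\qquad\text{so}\qquad\delta=-\ln(2\Lambda_L^5).
\end{equation}
Under the SM group the $8$ decomposes as $D+\ov D+1+1$, with index $b_a^D$ in place of $\frac12$. The contribution to $\tau_a$ is therefore $2b_a^D\delta$, as used in Eq.~\eqref{eq:master}.

As a check, $M_{\rm eff}$ and $M_G$ must be invariant under anomalous rescalings of the hyperquarks. Under $\psi\to c\psi$, the couplings $\lambda$, $\bar y$ and $k$ scale as $c$, $h$ scales as $c^2$, and $\Lambda^3$ scales as $c^{-5}$. Thus $M_{\rm eff}$ scales as $c^{5+1+1+3-10}=1$, and $M_G^3$ as $c^{1-1}=1$. Under $\chi\to c\chi$, the product $yk\Lambda^6$ is likewise invariant.

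\section{Two-Loop Running of the Gauge Couplings}\label{app:rge}

Without Yukawa couplings, the two-loop equations above $m_S$ are~\cite{MV}
\begin{equation}
\frac{d\alpha_a^{-1}}{d\ln\mu}=-\frac{b_a}{2\pi}-\sum_c\frac{B_{ac}\alpha_c}{8\pi^2}.
\end{equation}
A chiral field $i$ with quadratic Casimirs $C_c(i)$ adds $T_a(i)[2C_a\delta_{ac}+4C_c(i)]$ to $B_{ac}$. The MSSM and the relics of Eq.~\eqref{eq:relics} give, respectively,
\begin{equation}
B=\begin{pmatrix}\frac{199}{25}&\frac{27}5&\frac{88}5\\[2pt]\frac95&25&24\\[2pt]\frac{11}5&9&14\end{pmatrix}
+\begin{pmatrix}\frac{136}{75}&0&\frac{32}3\\[2pt]0&24&0\\[2pt]\frac43&0&\frac{68}3\end{pmatrix}.
\end{equation}

We start from the rounded $\ov{\rm DR}$ values $\alpha_a^{-1}(3\,\mathrm{TeV})=(56.8,\,31.3,\,12.4)$, which follow from SM running of the measured couplings (cf.~Ref.~\cite{AM}). With $t=\ln(\mu_0/m_S)=26.53$,
\begin{equation}
\alpha_a^{-1}(\mu_0)=\alpha_a^{-1}(m_S)-\frac{b_at}{2\pi}-\sum_c\frac{B_{ac}I_c}{8\pi^2},\qquad
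I_c=\int\alpha_c\,d\ln\mu\simeq t\,\frac{\ln[\alpha_c(\mu_0)/\alpha_c(m_S)]}{\alpha_c^{-1}(m_S)-\alpha_c^{-1}(\mu_0)} .
\end{equation}
The last expression treats $\alpha_c^{-1}$ as linear in $\ln\mu$, which is sufficient at this order. The one-loop values are $(20.48,\,18.63,\,16.62)$, and two iterations give
\begin{equation}
\begin{aligned}
I_c&=(0.745,\,1.086,\,1.842), &\qquad\alpha_a^{-1}(\mu_0)&=(19.66,\,17.38,\,15.61),\\
I_c&=(0.758,\,1.121,\,1.903), &\alpha_a^{-1}(\mu_0)&=(19.63,\,17.34,\,15.58).
\end{aligned}
\end{equation}
Inserting the last line in Eq.~\eqref{eq:tau} with $Z_i=1$ yields $\tau_a(\mu_0)=(123.3,\,108.3,\,97.2)$.

\end{document}
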